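\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dP}{\check{\mathbb{P}}^n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}

\title{\textsc{An Algebraic Characterization of\\ Milnor Fiber Consistency}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a deformation $F(x,t)$ of a holomorphic function germ with arbitrary singularities respects the Milnor fibration in every system of coordinates if and only if $(\sum x_i\,\partial F/\partial x_i)^k\in((x)^{k+1}+J+(t))J^k$ for some $k$, where $J$ is the relative Jacobian ideal. This replaces Hof's sufficient condition, flatness of the normal cone to the critical locus, by a necessary and sufficient one. We also characterize consistency in almost every individual linear coordinate system, and in every individual coordinate system when the critical locus is a curve. Finally, we answer a question of Hof by showing that flatness of the critical locus alone does not suffice.
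\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f:(\bC^{n+1},0)\to(\bC,0)$ be a non-constant holomorphic function germ. Its \textbf{Milnor fiber} \cite{Mil} is the part of a nearby smooth level set lying in a small ball. A standard way to compute this fiber is to deform $f$ until its singularities become simpler. For an isolated singularity every deformation may be used. In general a deformation can change the smooth fiber, and one wants to recognize algebraically the deformations which do not.

Let $F:(\bC^{n+1}\times\bC^u,0)\to(\bC,0)$ be holomorphic, with variables $x=(x_0,\dots,x_n)$ and parameters $t=(t_1,\dots,t_u)$. Write $f_t=F(\cdot,t)$, and suppose $f_0=f$. Let $\pi$ be the projection to $\bC^u$ and $\Phi=F\times\pi$. In $\bC\{x,t\}$ put
\[
\fm=(x_0,\dots,x_n),\qquad \ft=(t_1,\dots,t_u),\qquad
J=\Big(\frac{\partial F}{\partial x_0},\dots,\frac{\partial F}{\partial x_n}\Big).
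\]
The ideal $J$ defines the \textbf{critical locus} $\Sigma$ of $\Phi$, whose fiber over $t=0$ is the critical locus $\Sigma_f$ of $f$. The algebra $\bigoplus J^k/J^{k+1}$ defines the \textbf{normal cone} $C$ to $\Sigma$. The generators of $J$ embed each fiber $C_t$ of $C\to\bC^u$ in $T^*\bC^{n+1}$.

A system $y$ of holomorphic coordinates on $(\bC^{n+1},0)$ determines balls $B_\eps=\{|y|<\eps\}$. Given also a disk $D_\delta\subset\bC$ and a ball $B_\gamma\subset\bC^u$, put $\Delta=\Phi(\Sigma\cap(B_\eps\times B_\gamma))$ and consider
\begin{equation}\label{eq:fib}
\Phi:(B_\eps\times B_\gamma)\cap\Phi^{-1}\big((D_\delta\times B_\gamma)\setminus\bar\Delta\big)\longrightarrow(D_\delta\times B_\gamma)\setminus\bar\Delta .
\end{equation}
We call $F$ \textbf{consistent} in the coordinates $y$ if, for every small $\eps$, there are $\delta,\gamma>0$ for which \eqref{eq:fib} is a smooth locally trivial fibration. Its fiber is then the Milnor fiber of $f$. We call $F$ \textbf{numerically consistent} if, with the same quantifiers, all fibers of \eqref{eq:fib} merely have the Euler characteristic of the Milnor fiber.

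Sufficient conditions for consistency go back to Siersma \cite{Sie}, whose method was given a general form by Fern\'andez de Bobadilla \cite{Bob}. Hof \cite[Theorem 1.2]{Hof} extended this work by proving consistency under either of two hypotheses:
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is flat over $\bC^u$ along $\Sigma_f\setminus0$, and at each small $p\in\Sigma_f\setminus0$ some holomorphic vector field germ annihilates $f$ and is not tangent to the sphere through $p$;
\item $C$ is flat over $\bC^u$ along $\Sigma_f\setminus0$.
\end{enumerate}
The second case rests on a stratification which satisfies the Thom condition off the non-flat locus of $C$ \cite[Theorem 1.1]{Hof}. Hof leaves open whether the vector fields in (i) are needed. Joi\c ta, Stockinger and Tib\u ar \cite{JST} later gave another sufficient condition, the integral dependence of $\partial F/\partial t$ on $J$ away from the origin; see also \cite{CJT}. We will see that none of these conditions is necessary.

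Our first result isolates the part of flatness which matters for stratifications. Define the \textbf{excess locus} $\cN\subset\Sigma$ to be the set of $(p,t)$ such that $C_t$ has dimension greater than $n+1$ at the vertex over $p$.

\begin{thm}\label{thm:strat}
Let $F:X\to\bC$ be a small representative.
\begin{enumerate}[label=(\arabic*)]
\item The set $\cN$ is closed and analytic, lies in the non-flat locus of $C$, and meets no fiber of $\pi$ in an isolated point. There is a complex-analytic Whitney stratification of $X$, with ambient stratum $X\setminus\Sigma$ and with $\cN$ a union of strata, in which every stratum outside $\cN$ satisfies the Thom $(a_\Phi)$ condition with respect to the ambient one. No neighborhood of a point of $\cN$ has a stratification in which all strata do so.
\item Fix any coordinates $y$. The following are equivalent: (a) $0\notin\cN$; (b) for every small $p\in f^{-1}(0)$, the germ of $F$ at $(p,0)$ is consistent in the coordinates $y-y(p)$; (c) all these germs are numerically consistent.
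\end{enumerate}
\end{thm}

Part (1) is essentially a translation of the theory of maps without blowing-up in codimension zero of Henry, Merle and Sabbah \cite[Theorem 7.1.1]{HMS}. It does not settle the problem, because $F$ can be consistent at the origin, in all coordinates, although $0\in\cN$. The exact condition is the main result of this paper.

\begin{thm}\label{thm:fibr}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For some integer $k\ge1$,
\begin{equation}\tag{$\star$}\label{eq:star}
\Big(\sum_{i=0}^n x_i\frac{\partial F}{\partial x_i}\Big)^{k}\in\big(\fm^{k+1}+J+\ft\big)\,J^k .
\end{equation}
\item $F$ is consistent in every holomorphic coordinate system.
\item $F$ is numerically consistent in almost every linear coordinate system.
\end{enumerate}
These conditions hold if $0\notin\cN$, and in particular under Hof's hypothesis (ii).
\end{thm}

The quantifier over coordinates cannot be avoided. Example \ref{ex:coords} shows that a linear change of coordinates can destroy consistency, so no coordinate-invariant condition describes consistency in one given system. For a single system we prove the following. The balls of a linear coordinate system depend only on the positive definite Hermitian form $h=|y|^2$. We take $h$ linear in its first argument and write $h_p$ for the covector $h(\cdot,p)$.

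\begin{thm}\label{thm:one}
\begin{enumerate}[label=(\arabic*)]
\item If $(p,h_p)\notin C_0$ for all small $p\ne0$, then $F$ is consistent for $h$. For almost every $h$, this condition, consistency, and numerical consistency are all equivalent.
\item Suppose $\dim\Sigma_f\le1$, and fix any holomorphic coordinates. Then consistency, numerical consistency, \eqref{eq:star}, and $0\notin\cN$ are all equivalent.
\end{enumerate}
\end{thm}

Hof's hypothesis (i) implies the condition in (1). The exceptional null set of forms cannot be removed from either equivalence in (1), by Examples \ref{ex:coords} and \ref{ex:circle}, and we do not characterize consistency for those forms. Part (2) leads to the answer to Hof's question.

\begin{thm}\label{thm:counter}
For every $n\ge2$ there is a one-parameter deformation whose critical locus is everywhere flat over the parameter space, but which is not numerically consistent in any coordinate system. For $n\le1$ there is none.
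\end{thm}

Section \ref{sec:prelim} fixes notation and recalls the results we use. Section \ref{sec:lem} describes the special fiber of the normal cone and interprets \eqref{eq:star}. Theorem \ref{thm:strat} is proved in Section \ref{sec:strat}, and Theorems \ref{thm:fibr} and \ref{thm:one} in Section \ref{sec:fibr}. Section \ref{sec:homog} makes the criterion numerical for homogeneous polynomials, and Section \ref{sec:comp} compares it with earlier ones. Section \ref{sec:ex} contains the examples, including the proof of Theorem \ref{thm:counter}.

\section{Preliminaries and References}\label{sec:prelim}

For $n=0$ all the conditions above hold trivially, so we assume $n\ge1$. ``Null'' and ``almost every'' refer to Lebesgue measure.

\subsection{Representatives and Conormal Spaces}

Fix a product $K$ of closed balls about the origin, near which $F$ is holomorphic, so small that each $f_t$ is non-constant on it and $\Sigma_f\subset f^{-1}(0)$. Let $X=U\times T$ be a product of open balls about the origin with closure in the interior of $K$. For $b=(c,t)$ put $Y_b=\{x\in U: f_t(x)=c\}$, and set
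\[
\Delta^+=\Phi(\Sigma\cap K),\qquad \Omega=X\setminus\Phi^{-1}(\Delta^+).
\]
The compact set $\Delta^+$ meets each line $\bC\times t$ in a finite set. Thus $\Delta^+$ and $X\setminus\Omega$ are null. For small radii $\bar\Delta\subset\Delta^+$, so the base of \eqref{eq:fib} maps openly onto $B_\gamma$ with connected fibers and is connected. It contains $(c,0)$ for small $c\ne0$. Hence consistency implies numerical consistency.

Let $\dP$ be the projective space of covectors, and let $\Gamma\subset X\times\dP$ be the closure of the graph of $(x,t)\mapsto[df_t(x)]$ over $X\setminus\Sigma$. This is the blow-up of $J$. It is irreducible of dimension $n+1+u$, and its part $E$ over $\Sigma$ is the projectivization of $C$. We regard the fibers $\Gamma_t$ and $E_t$ as subsets of $U\times\dP=\bP T^*U$. The same construction for a single function $g$, without parameters, gives sets $\Gamma(g)$ and $E(g)$. We fix a resolution $\tilde\Gamma\to\Gamma$ which is an isomorphism off $E$, and view $\Omega$ as an open subset of $\tilde\Gamma$ with null complement.

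Write $\bP T^*_S$ for the projectivized conormal bundle of a submanifold $S$. For an analytic set $Z$, let $\bP T^*_Z$ be the closure of that of its regular part. The existence of Thom stratifications for functions gives:

\begin{prop}[{\cite[Section 5]{Hir}}]\label{prop:hir}
Let $g$ be a non-constant holomorphic function germ on a manifold. Then $\Sigma_g$ has a finite complex-analytic Whitney stratification, compatible with any finitely many given analytic subsets, such that $E(g)\subset\bigcup_S\bP T^*_S$.
\end{prop}

We need two consequences.
\begin{enumerate}[label=(P\arabic*)]
\item The contact form $\sum\xi_i\,dx_i$ vanishes on every submanifold of $E(g)$. Indeed, a dense open part of the submanifold lies locally over a single stratum.
\item If $(p_j,[\xi_j])\in E(g)$ and $0\ne p_j\to0$, then $|\xi_j(p_j)|/(|\xi_j||p_j|)\to0$. This is Whitney's condition (b), once the origin is made a stratum.
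\end{enumerate}

The local Euler obstructions $\Eu_Z$ of irreducible analytic sets form a basis, for locally finite sums, of the constructible functions \cite{Mac}. A function supported on an analytic set involves only those $Z$ contained in that set. We will use the specialization theorem for conormal cycles in the following form.

\begin{prop}[{\cite[Section 4]{Sab}; see also \cite{Gin}}]\label{prop:spec}
Let $H(x,s)$ be holomorphic on the product of $U$ with a disk. Suppose that $H(\cdot,0)\not\equiv0$ and that $0$ is a regular value of $H(\cdot,s)$ for $s\neq0$. Put $Y(s)=\{H(\cdot,s)=0\}$. As $s\to0$, the cycles $[\bP T^*_{Y(s)}]$ converge to a locally finite cycle $\sum m_Z[\bP T^*_Z]$ with $m_Z\geq0$, whose support is the set of limits of their points. The function $\psi(p)=\chi(Y(s)\cap B_\eps(p))$, where $0<|s|\ll\eps\ll1$, satisfies
\[
\psi=\sum(-1)^{n-\dim Z}m_Z\Eu_Z .
\]
\end{prop}

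Here $\psi$ is the stalkwise Euler characteristic of the nearby cycles. Let $\rho=|y|^2$, and let $\{\rho\le r_0\}$ be a compact coordinate ball in $U$. For all but finitely many $r<r_0$ the sphere $\{\rho=r\}$ is transverse to the strata in $Y(0)$ of a Whitney and Thom stratification of the family. The nearby cycles then compute the cohomology of the nearby fiber in the ball, so
\begin{equation}\label{eq:int}
\chi\big(Y(s)\cap\{\rho<r\}\big)=\int_{\{\rho\le r\}}\psi\,d\chi\qquad\text{for all sufficiently small }s\ne0 .
\end{equation}

\subsection{Tangencies and Fibrations}

Fix coordinates $y$ and put $\rho=|y|^2$. A \textbf{tangency} is a point $(x,t)\notin\Sigma$ with $x\ne0$ and $[df_t(x)]=[\partial\rho(x)]$. Equivalently, $x$ is a nonzero critical point of $\rho$ on the smooth part of a level set of $f_t$. The next lemma is the usual $\rho$-regularity argument; compare \cite{ART,JST,Hof}.

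\begin{lemm}\label{lem:tame}
If no $(p,0)$ with $p\in\Sigma_f\setminus0$ small is a limit of tangencies, then $F$ is consistent. This applies in particular if $(p,[\partial\rho(p)])\notin E_0$ for all small $p\ne0$.
\end{lemm}

\begin{proof}
Small spheres $S_\eps$ are transverse to $f^{-1}(0)\setminus\Sigma_f$ \cite{Mil}. So no point of $(S_\eps\cap f^{-1}(0))\times0$ is a limit of tangencies. By compactness there are $\delta,\gamma$ such that $S_\eps\times B_\gamma$ contains no tangency with $|F|<\delta$.

The function $\rho$ has finitely many critical values on the strata of a semianalytic stratification of a compact neighborhood of $0$ in $\Sigma$. For small $\eps$ it therefore has no local minimum on $\Sigma$ at a point of $S_\eps\times B_\gamma$. It follows that $\bar\Delta$ contains $\Phi(\Sigma\cap(S_\eps\times B_\gamma))$. Thus over the base of \eqref{eq:fib}, the restrictions of $\Phi$ to $\bar B_\eps\times B_\gamma$ and to $S_\eps\times B_\gamma$ are proper submersions. Apply Ehresmann's theorem and discard the boundary.
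\end{proof}

For the converse statements we need $\delta$ and $\gamma$ to be uniform for many values of $\eps$.

\begin{lemm}\label{lem:baire}
Suppose $F$ is numerically consistent, and let $r_0>0$. Then there are a nonempty open interval $I\subset(0,r_0)$, a dense subset $R\subset I$, and $\eta>0$ such that $\chi(Y_b\cap\{\rho<r\})$ takes the same value for all $r\in R$ and all $b\notin\Delta^+$ with $|b|<\eta$.
\end{lemm}

\begin{proof}
Let $R_m$ be the set of $r$ for which this number equals the Euler characteristic of the Milnor fiber whenever $b\notin\Delta^+$ and $|b|<1/m$. The sets $R_1,R_2,\dots$ cover an interval $(0,r_1)$ with $r_1\le r_0$. By Baire's theorem one of them is dense in a subinterval.
\end{proof}

\section{Algebraic Lemmas}\label{sec:lem}

\subsection{The Fibers of the Normal Cone}

Call an irreducible component of $\Gamma_t$ an \textbf{excess component} if it lies in $E_t$.

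\begin{lemm}\label{lem:excess}
The set $E_t$ is the union of $E(f_t)$, which is empty or of pure dimension $n$, and the excess components, which have dimension at least $n+1$. The fiber of $\cN$ over $t$ is the union of the images of the excess components, and it has no isolated points. The set $\cN$ is closed, analytic, and contained in the non-flat locus of $C$.
\end{lemm}

\begin{proof}
The set $\Gamma_t$ is cut out of $\Gamma$ by $u$ equations, so its components have dimension at least $n+1$. The closure of $\Gamma_t\setminus E_t$ is $\Gamma(f_t)$, which meets $E_t$ in its exceptional divisor $E(f_t)$. This gives the description of $E_t$, and hence that of the fiber of $\cN$. An excess component is too large to lie in one fiber $\dP$, so its image is an irreducible analytic set of positive dimension.

The locus where the fiber dimension of $E\to T$ exceeds $n$ is closed and analytic, and $\cN$ is its image under a proper map. Finally, $C$ has pure dimension $n+1+u$, so its fibers have dimension $n+1$ wherever it is flat.
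\end{proof}

In particular, $0\notin\cN$ if and only if $E_0=E(f)$ over a neighborhood of the origin.

\subsection{The Meaning of Condition \texorpdfstring{\eqref{eq:star}}{(*)}}

Let $D\subset\bP^n\times\dP$ be the set of limits of sequences $([p_j],[\xi_j])$ with $(p_j,[\xi_j])\in E_0$ and $0\ne p_j\to0$. Let $\Lambda=\{([v],[\xi]):\xi(v)=0\}$ be the incidence variety.

\begin{lemm}\label{lem:star}
Condition \eqref{eq:star} holds for some $k$ if and only if $D\subset\Lambda$.
\end{lemm}

\begin{proof}
The cone $C_0$ is defined by $A=\bigoplus_k J^k/(J+\ft)J^k$. This is a graded quotient of $\bC\{x\}[\xi_0,\dots,\xi_n]$, with $\xi_i$ mapping to the class of $\partial F/\partial x_i$. Hence $\gr_\fm A$ is a bigraded quotient of $\bC[x,\xi]$. Its zero set in $\bP^n\times\dP$ is the exceptional divisor of the blow-up of $\operatorname{Proj}A$ along $\fm$, and the underlying set of that divisor is $D$.

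The polynomial $e=\sum x_i\xi_i$ vanishes where $x=0$ or $\xi=0$. By the Nullstellensatz, $D\subset\Lambda$ is therefore equivalent to the nilpotence of $e$ in $\gr_\fm A$. The piece of $\gr_\fm A$ of bidegree $(k,k)$ is
\[
(\fm^k+J+\ft)J^k\big/(\fm^{k+1}+J+\ft)J^k,
\]
and $e^k$ is the class of $(\sum x_i\,\partial F/\partial x_i)^k$.
\end{proof}

For polynomial $F$, the proof reduces \eqref{eq:star} to a radical membership test. The lemma also gives all the sufficiency statements at once.

\begin{coro}\label{cor:suff}
Hof's hypothesis (ii) implies $0\notin\cN$. The latter implies \eqref{eq:star}, and \eqref{eq:star} implies consistency in every holomorphic coordinate system.
\end{coro}

\begin{proof}
Under (ii), the fiber of $\cN$ over $t=0$ is contained in $\{0\}$. It has no isolated points, so it is empty. If $0\notin\cN$, then $E_0=E(f)$ near the origin, and $D\subset\Lambda$ by (P2).

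Now assume $D\subset\Lambda$ and let $\rho=|y|^2$. We have $\partial\rho(p)=h_p+O(|p|^2)$ for a positive definite form $h$. If $(p_j,[\partial\rho(p_j)])\in E_0$ with $0\ne p_j\to0$, a subsequence yields a point $([v],[h_v])\in D$. This is impossible because $h_v(v)>0$. So Lemma \ref{lem:tame} applies.
\end{proof}

\section{Proof of the Stratification Theorem}\label{sec:strat}

We first show that every point of $E_0$ is reached by a one-parameter family of smooth fibers.

\begin{lemm}\label{lem:arc}
For $q\in E_0$ there is a holomorphic arc $\beta:(\bC,0)\to(\Gamma,q)$, not contained in $E$, whose image $b(s)=(c(s),t(s))$ under $\Phi$ lies outside $\Delta^+$ for almost all $s$. Proposition \ref{prop:spec} applies to $H=F(x,t(s))-c(s)$, and $q$ lies in the support of the limit cycle.
\end{lemm}

\begin{proof}
Take a chart of $\tilde\Gamma$ centered at a point over $q$. Almost every complex line through the center meets the null set $\tilde\Gamma\setminus\Omega$ in a null subset of the line. Let $\beta$ be the image of such a line.

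Consider the analytic set $\{H=0,\ d_xH=0\}$ over a neighborhood of $\bar U$. Its image in the $s$-disk is null, so $s$ is constant on each of its irreducible components. These are locally finite, so $0$ is a regular value of $H(\cdot,s)$ on $U$ for all small $s\ne0$. For such $s$ the point $\beta(s)$ lies in $\bP T^*_{Y_{b(s)}}$, and it tends to $q$.
\end{proof}

Write $\psi_\beta$ for the function attached to this family by Proposition \ref{prop:spec}. Write $\psi_f$ for the one attached to $H=f-s$; its limit cycle is supported in $\Gamma(f)$.

\begin{proof}[Proof of Theorem \ref{thm:strat}]
(1) The first sentence is Lemma \ref{lem:excess}. As in \cite[Section 4]{Hof}, choose a Whitney stratification of the proper map $\Gamma\to X$ such that $X\setminus\Sigma$ is the ambient stratum, $\cN$ is a union of strata, and $\pi$ has constant rank on each stratum of $X$.

Along a stratum $S\subset\Sigma$ the form $dF$ is a combination of the $dt_j$, so $\ker d(\Phi|_S)=\ker d(\pi|_S)$. The Thom condition on $S$ therefore says that, for each $t$, the part of $E_t$ over the manifold $M=S\cap\pi^{-1}(t)$ lies in $\bP T^*_M$. This part is a union of manifolds which map submersively to $M$. If $S$ is disjoint from $\cN$, these manifolds lie in $E(f_t)$ by Lemma \ref{lem:excess}. By (P1) the contact form vanishes on them, so their covectors annihilate $TM$, as required.

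Conversely, suppose all strata of a stratification satisfy the Thom condition near $(p,t)$. Then over a neighborhood of $p$ the set $E_t$ lies in a locally finite union of the $n$-dimensional manifolds $\bP T^*_M$. Thus $(p,t)\notin\cN$.

(2) Since $\cN$ is closed, (a) implies (b) by Corollary \ref{cor:suff} applied at each $p$. We know that (b) implies (c). Assume (c) for all $p\in f^{-1}(0)$ in an open neighborhood $U'$ of $0$. Let $q\in E_0$ lie over $U'$, and take $\beta$ from Lemma \ref{lem:arc}. Using values of $s$ with $b(s)\notin\Delta^+$, we obtain $\psi_\beta=\psi_f$ on $U'$. The Euler obstructions are independent, so the two limit cycles agree over $U'$. Hence $q\in\Gamma(f)$. Thus $E_0=E(f)$ over $U'$, which is (a).
\end{proof}

The proof of (1) applies unchanged in the global setting of \cite[Theorem 1.1]{Hof}, where $X$ is open in the product of a manifold with $\bC^u$.

\section{Proof of the Fibration Theorems}\label{sec:fibr}

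Let $\cH$ be the open cone of positive definite Hermitian forms on $\bC^{n+1}$. We write $h(x)=h(x,x)$, so that $\partial h(p)=h_p$, and we put
\[
\cT_h=\{p\in U\setminus0:(p,[h_p])\in E_0\}.
\]
This is a semianalytic set. Three things stand between the failure of \eqref{eq:star} and a change of Euler characteristic. The set $\cT_h$ might not accumulate at the origin, its points might not be limits of tangencies, and the contributions of different tangencies might cancel. The next three lemmas deal with these in turn.

\begin{lemm}\label{lem:open}
If \eqref{eq:star} fails for all $k$, then $0\in\overline{\cT_h}$ for all $h$ in a nonempty open subset of $\cH$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:star}, some irreducible component $W$ of $E_0$ contributes a point of $D\setminus\Lambda$. By (P2), $W\not\subset E(f)$, so $\dim W\ge n+1$ by Lemma \ref{lem:excess}. Let $\hat W\subset U\times\bP^n\times\dP$ be the blow-up of $W$ along $x=0$. Its exceptional divisor has a component, of dimension $\dim W-1\geq n$, which is not contained in $\Lambda$.

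Pass to the normalization of $\hat W$ and take a general point of a divisor over this component. There the normalization and the reduced exceptional divisor are smooth, and the latter is immersed in $\bP^n\times\dP$. Restricting to a slice, we obtain a holomorphic germ
\[
(\bC\times\bC^n,0)\to\hat W,\qquad(s,w)\mapsto\big(x(s,w),G(s,w)\big),
\]
such that $x(s,w)=0$ exactly when $s=0$, the map $G(0,\cdot)$ is an immersion, and $G(0,0)\notin\Lambda$.

Choose linear coordinates in which $G(0,0)=([1:0:\dots:0],[dx_0])$. Use affine charts $([1:a],[1:\alpha])$, with $a\in P=\bC^n$ and $\alpha\in P^*$. Let $L\subset P\oplus P^*$ be the image of the derivative of $G(0,\cdot)$ at $0$; it has complex dimension $n$. For a positive definite form $\kappa$ on $P$ and $h=|x_0|^2+\kappa$, the set $\{([v],[h_v])\}$ is given in these charts by the real subspace
\[
A_\kappa=\{(a,\kappa(\cdot,a)):a\in P\}.
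\]

We claim that $L\cap A_\kappa=0$ for some $\kappa$. Let $L_1$ be the projection of $L$ to $P$, let $L_2=L\cap P^*$, and let $M\subset P$ be the annihilator of $L_2$. Then $\dim M=\dim L_1$, so $M$ and $L_1$ have a common complement $N$. Choose $\kappa$ so that $N$ is the orthogonal complement of $M$. If $a\in L_1$ and $\kappa(\cdot,a)\in L_2$, then $a\in L_1\cap N=0$. Thus $(L_1\oplus L_2)\cap A_\kappa=0$. The subspaces $\{(a,\alpha/\lambda):(a,\alpha)\in L\}$ converge to $L_1\oplus L_2$ as $\lambda\to+\infty$. Hence $L\cap A_{\lambda\kappa}=0$ for large $\lambda$, proving the claim.

Take $h^0=|x_0|^2+\kappa$ with $\kappa$ as in the claim. The condition $G(s,w)\in\{([v],[h_v])\}$ consists of $2n$ real equations, whose derivative in $w$ is invertible at $(s,w,h)=(0,0,h^0)$. By the implicit function theorem it has a continuous solution $w(s,h)$ for $(s,h)$ near $(0,h^0)$. For fixed $h$ and $s\ne0$, the point $x(s,w(s,h))$ lies in $\cT_h$. It tends to $0$ with $s$.
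\end{proof}

We will use the following elementary fact twice. If $x\notin\Pi$ for a complex hyperplane $\Pi\subset\bC^{n+1}$, then
\begin{equation}\label{eq:onto}
\kappa\mapsto\kappa(\cdot,x)|_\Pi\quad\text{maps the space of all Hermitian forms onto }\Pi^*.
\end{equation}
Taking $\Pi=\ker h_x$ shows that $h\mapsto[h_x]$ is a submersion $\cH\to\dP$ for each $x\ne0$. Fix a countable dense subset $Q$ of $(\bC\times T)\setminus\Delta^+$.

\begin{lemm}\label{lem:approx}
For almost every $h\in\cH$ and every $p\in\cT_h$, the point $(p,0)$ is a limit of tangencies for $h$ whose images under $\Phi$ lie in $Q$.
\end{lemm}

\begin{proof}
For $q\in\tilde\Gamma$, let $x(q)$ and $[\xi(q)]$ be its images in $U$ and $\dP$. Put
\[
\cI=\{(q,h)\in\tilde\Gamma\times\cH: x(q)\ne0,\ [\xi(q)]=[h_{x(q)}]\}.
\]
By the submersion property just noted, $\cI$ is a manifold and $\cI\to\tilde\Gamma$ is a submersion. Let $\cI^\circ\subset\cI$ be the open subset where $q\in\Omega$ and $x(q)$ is a nondegenerate critical point of $h$ on $Y_{\Phi(q)}$.

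We show that $\cI\setminus\cI^\circ$ is null. The part over $\tilde\Gamma\setminus\Omega$ is null. Fix $q\in\Omega$ with nonempty fiber, and put $x=x(q)$ and $\Pi=\ker\xi(q)$. The fiber consists of the forms for which $\Pi$ is orthogonal to $x$. It is parametrized by the positive definite form $h'=h|_\Pi$ and the number $a=h(x)>0$. Near $x$ the hypersurface $Y_{\Phi(q)}$ has a parametrization $w\mapsto w+(1+\phi(w))x$, with $w\in\Pi$ and $\phi=O(|w|^2)$. On it
\[
h=h'(w)+a\,|1+\phi(w)|^2 .
\]
The Hessian determinant at $w=0$ is a polynomial in $(h',a)$, and it is nonzero for fixed $h'$ and small $a$. So it vanishes on a null subset of the fiber. Fubini's theorem now gives the assertion.

By the theorems of Sard and Fubini, almost every $h$ is a regular value of $\cI\to\cH$ whose fiber $\cI_h$ meets $\cI\setminus\cI^\circ$ in a null subset of $\cI_h$. For such $h$, the set $\cI_h\cap\cI^\circ$ is dense in $\cI_h$. If $p\in\cT_h$, then any point of $\tilde\Gamma$ over $(p,0,[h_p])$ belongs to $\cI_h$. So $(p,0)$ is a limit of tangencies in $\Omega$ which are nondegenerate critical points of $h$ on their fibers. Such critical points persist on all nearby fibers, and so we may move their images into $Q$.
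\end{proof}

One cannot expect a generic Hermitian form to have distinct critical values on a fiber, since the fiber may be invariant under multiplication by a root of unity. The following is enough.

\begin{lemm}\label{lem:index}
Let $Y\subset\bC^{n+1}\setminus0$ be a locally closed smooth complex hypersurface. For almost every $h\in\cH$, the function $h|_Y$ is Morse, and any two of its critical points with the same value have the same index.
\end{lemm}

\begin{proof}
At a critical point $x$ we have $T_xY=\ker h_x$, which does not contain $x$. By \eqref{eq:onto}, the map $\kappa\mapsto d(\kappa|_Y)(x)$ is onto the real cotangent space of $Y$ at $x$. By parametric transversality, $h|_Y$ is Morse for almost every $h$.

A nondegenerate critical point continues to a real-analytic function $x(h)$ of nearby forms, with critical value $v(h)=h(x(h))$. Let $\mathsf H$ be the Hessian of $h|_Y$ at $x(h)$. Differentiating the critical point equation gives
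\[
\frac{d^2}{ds^2}\Big|_{s=0}v(h+s\kappa)=-\mathsf H^{-1}\big(d(\kappa|_Y),d(\kappa|_Y)\big).
\]
By the surjectivity above, the index of $x(h)$ is the number of positive squares of the Hessian of $v$ at $h$. In particular, the function $v$ determines the index.

The triples $(x,x',h)$, with $x$ and $x'$ nondegenerate critical points of $h|_Y$, form a second countable manifold which is locally diffeomorphic to $\cH$ by projection. Cover it by countably many graphs $h\mapsto(x(h),x'(h))$ over connected open sets, with critical values $v$ and $v'$. On each graph, either $v\equiv v'$ and the two indices agree, or the analytic function $v-v'$ vanishes only on a null set. Discard these countably many null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(1)]
The stated condition is $0\notin\overline{\cT_h}$. It implies consistency by Lemma \ref{lem:tame}, and hence numerical consistency.

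Almost every $h$ satisfies the conclusion of Lemma \ref{lem:approx}, and that of Lemma \ref{lem:index} for all $Y_b\setminus0$ with $b\in Q$. Fix such an $h$. Suppose that $F$ is numerically consistent for $h$ but $0\in\overline{\cT_h}$. By the Curve Selection Lemma, $h(\cT_h)$ contains an interval $(0,r_0)$. We may assume $\{h\le r_0\}\subset U$. Take $I$, $R$ and $\eta$ from Lemma \ref{lem:baire}, and choose $p\in\cT_h$ with $h(p)\in I$. Lemma \ref{lem:approx} gives $b\in Q$ with $|b|<\eta$ such that $h|_{Y_b}$ has a critical value $r\in I$.

The set $Y_b\cap\{h\le r_0\}$ is compact, and $h$ is Morse on $Y_b\setminus0$. So $r$ is an isolated critical value, attained at a finite number $\nu\ge1$ of critical points. They all have the same index $\iota$. For $r'<r<r''$ in $R$ close to $r$, Morse theory gives
\[
\chi(Y_b\cap\{h<r''\})-\chi(Y_b\cap\{h<r'\})=(-1)^\iota\nu\ne0 .
\]
This contradicts the choice of $R$.
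\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibr}]
Corollary \ref{cor:suff} gives (a)$\Rightarrow$(b) and the last sentence, and (b)$\Rightarrow$(c) is clear. Under (c), Theorem \ref{thm:one}(1) shows that $0\notin\overline{\cT_h}$ for almost every $h$. Then (a) follows from Lemma \ref{lem:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(2)]
By Corollary \ref{cor:suff}, it suffices to show that numerical consistency implies $0\notin\cN$. Suppose that $F$ is numerically consistent and $0\in\cN$. An excess component has dimension at least $n+1$ and lies in $\Sigma_f\times\dP$. So $E_0\supset Z_1\times\dP$ for one of the branches $Z_1,\dots,Z_l$ of the curve $\Sigma_f$.

Choose $r_0$ so small that the following hold in $\{\rho\le r_0\}$. The branches are smooth and disjoint off $0$. Neither $E(f)$ nor the limit cycle of $\psi_f$ contains $p\times\dP$ for any $p\ne0$. The Euler integrals of $\psi_f$ and of the $\Eu_{Z_i}$ over $\{\rho\le r\}$ are independent of $r\in(0,r_0)$; this is possible by the local conic structure. Take $I$, $R$ and $\eta$ from Lemma \ref{lem:baire}. Choose $p\in Z_1$ with $\rho(p)\in I$, and choose $q=(p,[\xi])\notin E(f)$ with $\xi|_{T_pZ_1}\ne0$. Let $\beta$ be the arc of Lemma \ref{lem:arc} through $q$.

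The function $\psi_\beta-\psi_f$ vanishes off $\Sigma_f$. Therefore, in the ball,
\[
\psi_\beta-\psi_f=\sum_i a_i\Eu_{Z_i}+a_0\mathbf 1_{\{0\}}+(-1)^n\sum_{p'\ne0}m_{p'}\mathbf 1_{\{p'\}},
\]
where the $m_{p'}\ge0$ are multiplicities in the limit cycle of $\beta$. The point $q$ lies in a component $\bP T^*_Z$ of that cycle. As $q\notin\Gamma(f)$, the set $Z$ occurs in the displayed sum. It is not $Z_1$, by the choice of $\xi$. So $Z=\{p\}$ and $m_p>0$.

Choose $r'<\rho(p)<r''$ in $R$ for which \eqref{eq:int} holds, and a small $s$ with $b(s)\notin\Delta^+$. The Euler characteristics of $Y_{b(s)}\cap\{\rho<r''\}$ and $Y_{b(s)}\cap\{\rho<r'\}$ differ by $(-1)^n\sum_{r'<\rho(p')\le r''}m_{p'}\ne0$. This contradicts the choice of $R$.
\end{proof}

\section{Global Consequences}\label{sec:homog}

The \textbf{polar degrees} of a homogeneous polynomial are the multidegrees of the closure of the graph of its gradient map $\bP^n\dashrightarrow\dP$.

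\begin{coro}\label{cor:homog}
Suppose every $f_t$ is a homogeneous polynomial of degree $m\ge1$. The following are equivalent: (a) $F$ is consistent in every coordinate system; (b) $0\notin\cN$; (c) the polar degrees of $f_t$ are constant near $t=0$.
\end{coro}

\begin{proof}
All the sets involved are defined on $\bC^{n+1}$ and are invariant under scaling $x$. So (b) means $E_0=E(f)$. If $q\in E_0\setminus E(f)$, pull $F$ back along the map $t(s)$ of Lemma \ref{lem:arc}. The new set $E_0$ contains $q$ and lies in the old one. Thus a failure of (b) can always be seen with one parameter.

We know that (b) implies (a). Assume (a). By Theorem \ref{thm:fibr}, Lemma \ref{lem:star} and homogeneity, $\xi(x)=0$ on $E_0$. This property survives the pullback above. So if (b) fails, we may assume that $u=1$ and that there is an excess component $W\subset E_0$, a divisor in $\Gamma$. At a general point over $W$, the normalization of $\Gamma$ has coordinates $(\sigma,w)$ in which $t=\sigma^a$ and $df_t=\sigma^b\xi$, with $\xi$ holomorphic and nowhere zero. Euler's identity reads $mF=\sigma^b\xi(x)$. Differentiating it along the slices $\sigma=\text{const}\ne0$ gives
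\[
m\sum\xi_i\,d_wx_i=d_w\big(\xi(x)\big).
\]
By continuity this holds on $\sigma=0$, where the right side is zero. So the contact form vanishes on an open part of $W$. This forces $\dim W\le n$, a contradiction.

For (b)$\Leftrightarrow$(c), first let $u=1$. Dividing by scaling turns $\Gamma$ into a family of $n$-cycles in $\bP^n\times\dP$ with constant homology class. For small $t\ne0$ the cycle is the graph closure for $f_t$. For $t=0$ it is the graph closure for $f$ plus a positive combination of the excess components. A nonzero effective cycle has nonzero class, so (b) and (c) are equivalent. For general $u$, the pullback above gives (c)$\Rightarrow$(b). Conversely, (b) gives $E_t=E(f_t)$ for all small $t$, since $\cN$ is closed. Restricting to lines in the parameter space then gives (c).
\end{proof}

Hof's proof of \cite[Corollary 6.1]{Hof} deduces from consistency that the affine Milnor fibrations in a homogeneous family are isomorphic. The flatness hypothesis there can thus be replaced by constancy of the polar degrees. This consequence is close to Massey's results on families with constant L\^e numbers \cite{Mas}.

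\section{Comparison with Existing Techniques}\label{sec:comp}

Hof's hypothesis (ii) implies \eqref{eq:star} by Corollary \ref{cor:suff}. Hence so does the finite extended codimension hypothesis of \cite{Bob}, which Hof shows to imply (ii). Under hypothesis (i), flatness lifts the given vector field $V$ at $p$ to one which is tangent to the fibers of $\pi$ and annihilates $F$ \cite[Lemma 3.4]{Hof}. Then every covector of $C_0$ over $p$ annihilates $V(p)$, while $h_p$ does not. So (i) is a special case of Theorem \ref{thm:one}(1).

The criterion of \cite{JST} requires $u=1$ and $|\partial F/\partial t|\le\text{const}\cdot|df_t|$ near each $(p,0)$ with $p\in\Sigma_f\setminus0$. Every point of $E_0$ over such a $p$ is then the restriction of a point of $E(F)$. Apply Proposition \ref{prop:hir} to $F$, compatibly with $\{t=0\}$. It shows that $E_0$ lies in finitely many projectivized conormal bundles, so $\dim E_0\le n$. Thus, in the holomorphic case, this criterion also implies $0\notin\cN$.

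The hypothesis of Lemma \ref{lem:tame} is the \textbf{tameness} of \cite{JST,CJT}, a real-analytic condition attached to one distance function. Real analytic maps which have tube fibrations without being Thom regular appear in \cite{PT,ART}. Other distance functions are studied in \cite{RMS}, where transversality is shown to be necessary for the tube fibration when the data are homogeneous. Finally, the inclusion $D\subset\Lambda$ resembles Whitney's condition (b). Testing it against all distance functions is analogous to Trotman's characterization of condition (b) by transversality for all $C^1$ tubular neighborhoods \cite{Tro}. In Theorem \ref{thm:fibr} only linear coordinate changes and Euler characteristics are needed.

\section{Examples}\label{sec:ex}

In this section $u=1$ and the space variables are called $x,y,z$. The first example uses a deformation of the singularity $T_{2,4,5}$ with constant Tjurina number. Such families are known from the theory of modular deformations; see \cite{MS}.

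\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put
\[
g=g_t=x^4+x^2y^2+y^5+ty^4,\qquad F=(1+z)\,g .
\]
Then $J=(g,g_x,g_y)$. So $\Sigma$ is flat if $M=\bC\{x,y,t\}/(g,g_x,g_y)$ is free over $\bC\{t\}$. Note that $4g-xg_x-yg_y=-y^5$.

For small $t\ne0$ the quartic part of $g_t$ is reduced. Hence the Jacobian ideal of $g_t$ at the origin has colength $9$ and contains $(x,y)^5$. It therefore contains $g_t$, and the Tjurina number is $9$.

For $t=0$ we have $g_x=2x(2x^2+y^2)$ and $g_y=y(2x^2+5y^3)$. Adding the intersection numbers of the factors gives the Milnor number $1+3+2+4=10$. Moreover $y^5\notin(g_x,g_y)$. Otherwise the coefficient of $g_x$ would be divisible by $y$, and we would get
\[
y^4=a\,x(2x^2+y^2)+b\,(2x^2+5y^3).
\]
Setting $x=0$ gives $b=y/5+xb'$. Then $\frac25xy=-a(2x^2+y^2)-b'(2x^2+5y^3)$, which is impossible in degree two. So the Tjurina number of $g_0$ is at most $9$. Thus $M$ is generated over $\bC\{t\}$ by at most $9$ elements and has rank at least $9$, so it is free.

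On the other hand, for $t\ne0$ the function $g_t$ has the critical point $(0,-4t/5)$, with nonzero value. At $(0,-4t/5,z)$ we therefore have $[df_t]=[dz]$. So $((0,0,z),[dz])\in E_0$ for all small $z$, and \eqref{eq:star} fails by Lemma \ref{lem:star}. Since $\Sigma_f$ is the $z$-axis, Theorem \ref{thm:one}(2) shows that $F$ is not numerically consistent in any coordinates. Adding squares of new variables to $F$ changes neither the critical space nor this argument, and gives all $n\ge2$.

If $n=1$, then near a small $p\in\Sigma_f\setminus0$ the function $f$ is a power of a local coordinate. The vector field along the other coordinate annihilates $f$ and is tangent to $\Sigma_f$, which is transverse to small spheres. So flatness of $\Sigma$ implies Hof's hypothesis (i).
\end{proof}

The next two examples show that both steps from flatness to \eqref{eq:star} are strict.

\begin{examp}
Let $F=(1+z)g$ with $g=x^4+y^5+tx^2y^3$. Then $20g-5xg_x-4yg_y=-2tx^2y^3$ lies in $J$, while $x^2y^3\notin J+\ft=(x^3,y^4,t)$. So neither $\Sigma$ nor $C$ is flat at any point of the $z$-axis. Put $r=\max(|x|^{1/5},|y|^{1/4})$. Then $|g|=O(r^{20})$, and $|g_x|+|g_y|$ is bounded below by a positive multiple of $r^{16}$. So the covectors of $E_0$ have no $dz$ component. Thus $\dim E_0\le2$ and $0\notin\cN$.
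\end{examp}

\begin{examp}
Let $F=xy(xz+t)$. We have $xF_x=yF_y+zF_z$, so
\[
(xF_x+yF_y+zF_z)^3=8F_x^2\,\big(x^2y\,F_y+x^2z\,F_z\big).
\]
Since $x^2y=F_z$ and $x^2z=F_y-tx$, condition \eqref{eq:star} holds with $k=3$. Hence $F$ is consistent in all coordinates. But near a point of $\{x=t=0\}$ with $yz\ne0$ we have $J=(2xz+t,x^2)$, which contains $t^2$. There $\Sigma$ is not flat and all of $C$ lies over $t=0$. So $\cN$ contains the plane $\{x=t=0\}$. Neither of Hof's hypotheses holds, nor does the criterion of \cite{JST}, and there is no Thom stratification.
\end{examp}

The last two examples concern the dependence on coordinates.

\begin{examp}\label{ex:coords}
Put $G=x-t$ and $F=G^2z+tGy$. Then $\Sigma_f=\{x=0\}$, and $F$ is annihilated by $V=-G\partial_x+y\partial_y+2z\partial_z$. Hence
\[
E_0\subset\{x=0,\ y\,\xi_y+2z\,\xi_z=0\}.
\]
The right side is irreducible of dimension $3$. Where $y\ne0$ we have $\Sigma\subset\{t=0\}$, so $\dim E_0=3$ and equality holds.

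For the standard form and $p\in\Sigma_f\setminus0$ we have $h_p(V)=|y|^2+2|z|^2\ne0$. So $F$ is consistent in the standard coordinates. But $((0,s,s),[2dy-dz])\in E_0$ for all $s$, so \eqref{eq:star} fails. By Theorem \ref{thm:fibr}, $F$ is not consistent in some other linear coordinates.

Now take the positive definite form $h=|x|^2+6|y|^2-8\re(y\bar z)+3|z|^2$. We compute
\begin{equation}\label{eq:ex}
\re h_{(x,y,z)}(V)=-\re(G\bar x)+6|y-z|^2 .
\end{equation}
At $p=(0,s,s)$ with $s\neq0$ we have $[h_p]=[2dy-dz]$. Together with \eqref{eq:ex}, this shows that $\cT_h$ consists of exactly these points, so the condition of Theorem \ref{thm:one}(1) fails. Suppose tangencies converge to such a point $(p,0)$. Along them $[2Gz+ty:tG:G^2]\to[0:2:-1]$. So eventually $G\ne0$, and $t/G\to-2$ and $x/G\to-1$. Then \eqref{eq:ex} is eventually positive, whereas it vanishes at a tangency because $VF=0$. Thus there is no such sequence, and $F$ is consistent for $h$ by Lemma \ref{lem:tame}.
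\end{examp}

\begin{examp}\label{ex:circle}
Let $F=x^2+tyz$, in the standard coordinates. The circle action $(x,\lambda y,\lambda^{-1}z)$ preserves the balls and has two fixed points on each fiber of \eqref{eq:fib}. So all these fibers have Euler characteristic $2$, and $F$ is numerically consistent. It is not consistent, since the fiber is disconnected for $t=0$ and connected for $0<|c|\ll|t|$.
\end{examp}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
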